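\documentclass[10pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\BDF}{\mathrm{BDF}}
\newcommand{\wto}{\rightharpoonup}
\renewcommand{\phi}{\varphi}
\newcommand{\ket}[2]{|#1\rangle\langle #2|}
\newcommand{\step}[2]{\medskip\noindent\textbf{$\bullet$ Step #1: }\textit{#2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

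\title{\bf The Thermodynamic Limit of Mean-Field No-Photon QED.\\
Arbitrary coupling and arbitrary charge.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Hartree-Fock approximation of Quantum Electrodynamics without
photons, with a bare mass $m_0>0$ and an ultraviolet cut-off. Hainzl, Lewin and
Solovej established the thermodynamic limit of the vacuum for a bare coupling
constant $\alpha<4/\pi$, and conjectured a similar result at fixed total charge.
We remove the restriction on $\alpha$ and prove the conjecture.

Without external field, the minimizer is unique and translation-invariant for
every $\alpha\geq0$ and every size $L$ of the box. It converges, together with
its energy per unit volume, at the rate $O(\log L/L)$. The proof rests on the
inequality $|\cD^0|-\alpha/(2|x|)\geq m_0$, which the self-consistent Dirac
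operator $\cD^0$ satisfies at any coupling.

With an external field, the lowest energy in any charge sector, counted from
the energy of the free vacuum, converges to the Bogoliubov-Dirac-Fock energy of
that sector. No binding assumption is needed. We also identify the limits of
the minimizers and obtain the polarized vacuum for all $\alpha$.
\end{abstract}

\section{Introduction}

If the transverse photons are left out, the electron-positron field in an
external potential $\phi$ is governed by the formal Hamiltonian
\[
\mathbb H^\phi=\int\Psi^*D^0\Psi-\int\phi\,\rho
+\frac\alpha2\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy,
\qquad \rho(x)=\frac12\sum_{\sigma=1}^4[\Psi^*_\sigma(x),\Psi_\sigma(x)].
\]
Here $D^0=-i\boldsymbol\alpha\cdot\nabla+m_0\beta$ is the Dirac operator, and
$m_0$ and $\alpha$ are the bare mass and coupling constant. Hainzl, Lewin and
Solovej \cite{HLSo} studied this Hamiltonian on Hartree-Fock states. They placed
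the system on a torus of side $L$, kept only the momenta smaller than $\Lambda$,
and let $L$ tend to infinity. Let $E_L(\phi)$ be the lowest energy on the torus.
Under the assumption
\begin{equation}\label{old}
0\leq\alpha<4/\pi,
\end{equation}
they proved that the minimizer for $\phi=0$ is unique when $L$ is large, and that
it converges to a translation-invariant free vacuum
\cite[Theorems 1 and 4]{HLSo}. This vacuum is the negative spectral projector of
a self-consistent operator $\cD^0$, which Lieb and Siedentop \cite{LSie} had
constructed for small $\alpha\log\Lambda$. They then showed
\cite[Theorem 6]{HLSo} that $E_L(\phi)-E_L(0)$ converges to the minimum
$E_\BDF(\phi)$ of the Bogoliubov-Dirac-Fock (BDF) functional
\cite{CI,HLS1,HLS2} built on this vacuum.

Two questions are left open by that work. The first is whether \eqref{old} is
needed. It enters through Kato's inequality $|x|^{-1}\leq\frac\pi2|\nabla|$,
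which is used as in \cite{CIL,BBHS} to control the exchange term. It is also
assumed in the later theory of atoms and molecules of Hainzl, Lewin and
S\'er\'e \cite{HLS3}. For the Hamiltonian normal-ordered with respect to the bare
operator $D^0$, without cut-off, the constant $4/\pi$ is in fact sharp
\cite{HRS}. In the massless two-dimensional model of \cite{HLSp} the
self-consistent velocity was used to improve Kato's threshold, but a
restriction on the coupling remains there.

The second question concerns atoms and molecules. Let $E_L^N(\phi)$ and
$E^N_\BDF(\phi)$ be the lowest energies at total charge $N$. At the end of
\cite[Section 2.4]{HLSo} it is conjectured that
\begin{equation}\label{conj}
\lim_{L\to\infty}\big\{E_L^N(\phi)-E_L(0)\big\}=E^N_\BDF(\phi).
\end{equation}
The right side was studied in \cite{HLS3}, but we know of no proof of
\eqref{conj} for any $\alpha>0$. For defects in crystals without exchange
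term, the analogous limit is taken at fixed Fermi level in \cite{CDL,GL}. A
charge constraint is treated in \cite{CE} for the
Thomas-Fermi-von Weizs\"acker model.

\medskip

We answer both questions. Our results hold for all $\alpha\geq0$, $m_0>0$ and
$\Lambda>0$.

We begin with the free case. The main observation is that the self-consistent
operator satisfies
\begin{equation}\label{key-intro}
|\cD^0|-\frac{\alpha}{2|x|}\geq m_0
\end{equation}
whatever the value of $\alpha$, and that the same is true on every torus.
Indeed, the component along $\beta$ of the equation for $\cD^0$ provides a
positive supersolution, in Fourier space, of the operator on the left. The
constant $\alpha/2$ is exactly the one which appears in the exchange energy. It
follows that the free vacuum is the unique minimizer for all $\alpha$ and all
$L$. A maximum principle then gives the rate of convergence $O(\log L/L)$.

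This use of positivity has a precedent in BCS theory. For a pair potential with
non-positive Fourier transform, a Perron-Frobenius argument shows that the
solution of the gap equation is the ground state of the associated linear
operator \cite{HS}, and that translation invariance is not broken; see
\cite{FHSS,DGHL}. To our knowledge, \eqref{key-intro} has not been noticed for
the Dirac sea.

We next turn to the external field, and prove \eqref{conj} for every real value
of the charge. The argument of \cite{HLSo} uses local limits of minimizers,
which do not see the charge that moves away from the nuclei. We instead carry
the whole state from the torus to $\R^3$. To do so we show that, up to a small
error in energy, it can be replaced by a perturbation of the free vacuum which
has the same charge and whose rank is bounded \emph{independently of $L$}. The
torus can then be cut open where this perturbation is small. We also prove that
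vacuum minimizers converge strongly in $L^2(\R^6)$, and that the same is true in
a charge sector under the binding condition of \cite{HLS3}.

The cut-off $\Lambda$ is fixed throughout, and we make no claim about
renormalization or about states which are not of Hartree-Fock type. Section
\ref{sec:results} contains the definitions and the statements, and Section
\ref{sec:proofs} all the proofs.

\section{Model and main results}\label{sec:results}

\subsection{The Hartree-Fock energy on the torus}

\subsubsection*{Notations}
We treat the torus and the whole space together. For $0<L<\infty$ let
$\bT_L=\R^3/L\Z^3$, $\cC_L=[-L/2,L/2)^3$, $h=2\pi/L$ and
$\nu_L=h^3\sum_{k\in h\Z^3}\delta_k$. For $L=\infty$ let $\bT_L=\cC_L=\R^3$, and
let $\nu_L$ be the Lebesgue measure. The index $L=\infty$ is usually omitted. In
both cases
\[
\widehat u(k)=(2\pi)^{-3/2}\int_{\bT_L}u(x)e^{-ik\cdot x}dx
\]
is unitary from $L^2(\bT_L)$ onto $L^2(\nu_L)$. We write $B=\{|p|<\Lambda\}$ and
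$B_L=B\cap h\Z^3$. The one-body space $\gH_L$ consists of the
$u\in L^2(\bT_L,\C^4)$ such that $\widehat u$ vanishes outside $B$. An operator
$A$ on $\gH_L$ has a kernel $A(x,y)$ and a density
$\rho_A(x)=\tr_{\C^4}A(x,x)$. We denote by $\|A\|$ its operator norm and by
$\|A\|_{\gS_p}$ its Schatten norms. For matrices, $|\cdot|$ is the
Hilbert-Schmidt norm, except that $|\cD|$ means $(\cD^2)^{1/2}$ for a Dirac
operator $\cD$.

\subsubsection*{Coulomb potential and external field}
Let $W_\infty(x)=1/|x|$. For $L<\infty$ we use the periodic potential of
\cite{HLSo}. In both cases
\[
W_L(x)=\int w_L(k)e^{ik\cdot x}d\nu_L(k),\qquad
w_L(k)=\frac1{2\pi^2|k|^2}\quad(k\neq0).
\]
On the torus $w_L(0)=\mu L^2/(2\pi)^3$, where the constant $\mu>0$ is such that
$\min W_L=0$. The direct and exchange forms are
\begin{align*}
D_L(\rho,\rho')&=(2\pi)^3\int w_L\,\overline{\widehat\rho}\,\widehat{\rho'}\,d\nu_L
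=\iint\overline{\rho(x)}\rho'(y)W_L(x-y)\,dx\,dy,\\
X_L(A,A')&=\iint\tr_{\C^4}\big(A(x,y)^*A'(x,y)\big)W_L(x-y)\,dx\,dy .
\end{align*}
Both are non-negative. We abbreviate $D_L(\rho)=D_L(\rho,\rho)$ and
$X_L(A)=X_L(A,A)$.

The external charge density $n$ is real. We assume that \emph{$\widehat n$ is
bounded, continuous almost everywhere, and zero for $|k|>2\Lambda$}, with
$\widehat n(-k)=\overline{\widehat n(k)}$ for all $k$. The support condition is no
loss, since higher momenta do not couple to $\gH_L$. We define $n_L$ by
$\widehat{n_L}=\widehat n$ on $h\Z^3$, and we let $\phi_L=\alpha\,n_L*W_L$ and
$\phi=\alpha\,n*|x|^{-1}$. In \cite{HLSo}, $\widehat n$ is continuous on the ball
and only its modes in the ball are kept on the torus. That setting corresponds
here to the density with Fourier transform $1_B\widehat n$.

\subsubsection*{The energy}
Let $L<\infty$. As computed in \cite[Section 2.1]{HLSo}, the energy of a state
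with density matrix $\gamma+1/2$ is, up to a constant,
\begin{equation}\label{energy}
\boxed{\ \E_L^\phi(\gamma)=\tr(D^0\gamma)-\alpha D_L(n_L,\rho_\gamma)
+\frac\alpha2D_L(\rho_\gamma)-\frac\alpha2X_L(\gamma).\ }
\end{equation}
We denote by $E_L(\phi)$ the minimum of \eqref{energy} over the self-adjoint
operators on $\gH_L$ with $-1/2\leq\gamma\leq1/2$. For $q\in\R$ and $L$ large
enough, $E_L^q(\phi)$ is the minimum under the additional constraint
$\tr\gamma=q$.

\subsection{The free vacuum}

Let $0<L\leq\infty$. Multiplication by $W_L$, compressed to $\gH_L$, acts in
Fourier space as
\[
(K_Lu)(p)=\int_Bw_L(p-k)\,u(k)\,d\nu_L(k),\qquad p\in B.
\]
For a function $f$ on $B$ with values in the Hermitian $4\times4$ matrices, such
that $-1/2\leq f\leq1/2$, we set
\[
\T_L(f)=\frac1{(2\pi)^3}\int_B\tr_{\C^4}\Big(D^0(p)f(p)
-\frac\alpha2f(p)(K_Lf)(p)\Big)d\nu_L(p).
\]
The functional $\T=\T_\infty$ is the energy per unit volume of \cite{HLSo}. If
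$L<\infty$ and $f$ is traceless, then $\E^0_L(f(-i\nabla))=L^3\T_L(f)$.

\begin{theorem}[The free vacuum at any coupling]\label{thm:free}
Let $\alpha\geq0$, $m_0>0$, $\Lambda>0$ and $0<L\leq\infty$. The functional
$\T_L$ has a unique minimizer $f_L$. It solves
\begin{equation}\label{scf}
f_L=-\tfrac12\sgn\cD_L^0,\qquad \cD^0_L=D^0-\alpha K_Lf_L,
\end{equation}
and $\cD_L^0(p)$ is a real linear combination of
$\beta,\alpha_1,\alpha_2,\alpha_3$. The Fourier multiplier $\cD^0_L$ satisfies
\begin{equation}\label{key}
\boxed{\ |\cD^0_L|-\frac\alpha2W_L\geq m_0\quad\text{as quadratic forms on }\gH_L.\ }
\end{equation}
\end{theorem}

We write $\gamma^0_L=f_L(-i\nabla)$ and $\cP^\pm_L=1/2\mp\gamma_L^0$. The
$\cP_L^\pm$ are the positive and negative spectral projectors of $\cD_L^0$. Since
$f_L$ is traceless, $\rho_{\gamma^0_L}=0$. By uniqueness, $\gamma^0_\infty$ is the
free vacuum of \cite{HLSo} when $\alpha<4/\pi$.

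\begin{remark}
The assumption $m_0>0$ cannot be dropped. When $m_0=0$ and $\alpha$ is large,
$\T$ has more than one minimizer. This is proved at the end of Section
\ref{sec:free}.
\end{remark}

\subsection{The Bogoliubov-Dirac-Fock energy}

For an operator $Q$ on $\gH_L$ let $Q^{\epsilon\epsilon'}=\cP^\epsilon_LQ\cP_L^{\epsilon'}$.
We denote by $\cX_L$ the space of self-adjoint operators for which
\[
\|Q\|_*=\|Q^{++}\|_{\gS_1}+\|Q^{--}\|_{\gS_1}+\|Q\|_{\gS_2}<\infty,
\]
and we let $\cQ_L=\{Q\in\cX_L:\ -\cP_L^-\leq Q\leq\cP^+_L\}$. The \emph{charge} of
$Q$ is $\tr(Q^{++}+Q^{--})$. On $\cX_L$ we define
\begin{equation}\label{BDF}
\boxed{\ \F^\phi_L(Q)=\tr\big(\cD^0_L(Q^{++}+Q^{--})\big)-\alpha D_L(n_L,\rho_Q)
+\frac\alpha2D_L(\rho_Q)-\frac\alpha2X_L(Q).\ }
\end{equation}
All the terms are finite, by Lemmas \ref{lem:basic} and \ref{lem:density} below.
For $L=\infty$, \eqref{BDF} is the BDF energy of \cite{HLSo,HLS3}. We denote by
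$E_\BDF(\phi)$ its infimum on $\cQ=\cQ_\infty$, and by $E^q_\BDF(\phi)$ its infimum
on the elements of $\cQ$ of charge $q$.

\begin{theorem}[Stability at any coupling]\label{thm:stab}
Let $\alpha\geq0$, $m_0>0$, $\Lambda>0$ and $0<L\leq\infty$. For all $Q\in\cQ_L$,
\begin{equation}\label{stab}
\F_L^\phi(Q)\geq m_0\tr(Q^{++}-Q^{--})+\frac\alpha2D_L(\rho_Q-n_L)-\frac\alpha2D_L(n_L).
\end{equation}
For every $L<\infty$ and every $-1/2\leq\gamma\leq1/2$ one has
\begin{equation}\label{stab2}
\E^0_L(\gamma)\geq\E^0_L(\gamma^0_L)+m_0\|\gamma-\gamma^0_L\|_{\gS_2}^2 .
\end{equation}
Hence $\gamma_L^0$ is the unique minimizer of $\E_L^0$.
\end{theorem}

In particular $E^q_\BDF(0)\geq m_0|q|$. The physical mass $E^1_\BDF(0)$ proposed
in \cite[Section 2.5]{HLSo} is therefore never smaller than the bare mass.

\subsection{Thermodynamic limits}

The following quantitative statement extends \cite[Theorem 4]{HLSo} to all
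couplings.

\begin{theorem}[Rate of convergence without external field]\label{thm:rate}
Let $\alpha\geq0$, $m_0>0$ and $\Lambda>0$. There is a constant $C$ such that,
for all $2\leq L<\infty$,
\[
\Big|\frac{E_L(0)}{L^3}-\min\T\Big|+\|\cD^0_L-\cD^0\|_{L^\infty(B_L)}
+\|f_L-f_\infty\|_{L^\infty(B_L)}\leq C\,\frac{\log L}{L}.
\]
\end{theorem}

Our main result is the next theorem. Its first part removes \eqref{old} from
the limit in \cite[Theorem 6]{HLSo}. Its second part contains the conjecture
\eqref{conj}.

\begin{theorem}[Thermodynamic limit at any coupling and any charge]\label{thm:main}
Let $\alpha\geq0$, $m_0>0$, $\Lambda>0$, and let $n$ be as above. Then
\begin{equation}\label{lim1}
\lim_{L\to\infty}\big\{E_L(\phi)-E_L(0)\big\}=E_\BDF(\phi)
\end{equation}
and, for every $q\in\R$,
\begin{equation}\label{lim2}
\lim_{L\to\infty}\big\{E^q_L(\phi)-E_L(0)\big\}=E^q_\BDF(\phi).
\end{equation}
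\end{theorem}

It remains to describe the minimizers. We say that $Q_L\in\cQ_L$ converges
\emph{locally} to $\bar Q\in\cQ$ if the kernels converge uniformly on the compact
subsets of $\R^6$. We say that it converges \emph{strongly} if in addition
$1_{\cC_L\times\cC_L}Q_L(x,y)\to\bar Q(x,y)$ in $L^2(\R^6)$.

\begin{theorem}[Convergence of minimizers]\label{thm:min}
Let $\alpha>0$, $m_0>0$, $\Lambda>0$, and let $n$ be as above. Consider any
sequence $L\to\infty$.
\begin{enumerate}
\item[(i)] Let $\gamma_L$ be a minimizer for $E_L(\phi)$. Along a subsequence,
$\gamma_L-\gamma^0_L$ converges strongly to a minimizer $\bar Q$ for
$E_\BDF(\phi)$, and $\tr\gamma_L$ converges to the charge of $\bar Q$. One can
choose $\gamma_L$ so that $\gamma_L+1/2$ is a projector. In that case
$\bar P=\bar Q+\cP^-$ is a projector, and
\begin{equation}\label{EL}
\chi_{(-\infty,0)}(\bar\cD)\leq\bar P\leq\chi_{(-\infty,0]}(\bar\cD),\qquad
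\bar\cD=\cD^0+\alpha(\rho_{\bar Q}-n)*\frac1{|x|}-\alpha\frac{\bar Q(x,y)}{|x-y|},
\end{equation}
where $\bar\cD$ is compressed to $\gH$.
\item[(ii)] Let $\gamma_L$ be a minimizer for $E^q_L(\phi)$. Along a subsequence,
$\gamma_L-\gamma^0_L$ converges locally to some $\bar Q\in\cQ$. If $\bar q$ is the
charge of $\bar Q$, then $\bar Q$ is a minimizer for $E^{\bar q}_\BDF(\phi)$ and
\begin{equation}\label{split}
E^q_\BDF(\phi)=E^{\bar q}_\BDF(\phi)+E^{q-\bar q}_\BDF(0).
\end{equation}
\item[(iii)] In case (ii), assume that
\begin{equation}\label{bind}
E^q_\BDF(\phi)<E_\BDF^{q-k}(\phi)+E_\BDF^k(0)\qquad\text{for all }k\neq0 .
\end{equation}
Then $\bar q=q$ and the convergence is strong. When $q\in\Z$, it suffices to
assume \eqref{bind} for $k\in\Z\setminus\{0\}$.
\end{enumerate}
\end{theorem}

For $\alpha<4/\pi$, the existence of a BDF minimizer is known from
\cite{HLS2,HLSo} in case (i), and from \cite[Theorem 1]{HLS3} under
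\eqref{bind}. Theorem \ref{thm:min} gives it for all couplings.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

Constants denoted by $C$ may depend on $\alpha$, $m_0$, $\Lambda$ and $n$, but not
on $L\in[1,\infty]$. The only result that we quote is the estimate
\begin{equation}\label{WL}
\sup_{x\in\cC_L}\Big|W_L(x)-\frac1{|x|}\Big|\leq\frac CL,
\end{equation}
see \cite{LS} and \cite[Lemma 1]{HLSo}. For $k\in h\Z^3$ let
$\square_k=k+[-h/2,h/2)^3$. If $k\neq0$ and $k'\in\square_k$, then
\begin{equation}\label{cell}
|k|/2\leq|k'|\leq2|k| .
\end{equation}
Thus $w_L(k)\leq Cw(k')$ for $k'\in\square_k$, and this also holds for $k=0$. In
particular
\begin{equation}\label{wint}
\int_{|k|\leq2\Lambda}(1+w_L)\,d\nu_L\leq C .
\end{equation}

\begin{lemma}\label{lem:basic}
Let $1\leq L\leq\infty$, $u\in\gH_L$, and let $A,A'$ be operators on $\gH_L$.
\begin{enumerate}
\item[(a)] The norm of $K_L$ on $L^2(B,\nu_L)$ and on $L^\infty(B,\nu_L)$ is at most
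$C$, and $X_L(A)\leq C\|A\|_{\gS_2}^2$. If $L<\infty$, then
$|X_L(A,A')|\leq C\|A\|\,\|A'\|_{\gS_1}$.
\item[(b)] $\|u\|_{W^{1,\infty}}\leq C\|u\|_{L^2}$ and
$\|A(\cdot,\cdot)\|_{W^{1,\infty}}\leq C\|A\|$.
\item[(c)] $\|\rho_A\|_{L^2}\leq C\|A\|_{\gS_2}$ and
$D_L(\rho_A)^{1/2}\leq C\|\rho_A\|_{L^1}\leq C\|A\|_{\gS_1}$.
\item[(d)] $D_L(n_L)\leq C$, and $D_L(n_L)\to D(n)$ as $L\to\infty$. This holds
whenever $\widehat n$ is bounded, compactly supported and continuous almost
everywhere.
\item[(e)] $\phi$ is continuous and vanishes at infinity, and
$\sup_{x\in[-3L/4,3L/4]^3}|\phi_L(x)-\phi(x)|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bounds on $K_L$ follow from \eqref{wint} and Young's inequality. Applying
the $L^2$ bound to the columns of $x\mapsto A(x+y,y)$ gives the bound on $X_L(A)$.
For $L<\infty$ we have
\begin{equation}\label{Xformula}
X_L(A,A')=\int_{|k|\leq2\Lambda}w_L(k)\tr\big(A^*e^{ik\cdot x}A'e^{-ik\cdot x}\big)d\nu_L(k),
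\end{equation}
which completes (a). The first bound in (b) is the Cauchy-Schwarz inequality in
Fourier space. The second follows because $A(x,y)$ is a matrix element of $A$
between the vectors which represent evaluation at $x$ and at $y$. For (c) we use
\eqref{wint} and the formula
\begin{equation}\label{rhohat}
\widehat{\rho_A}(k)=(2\pi)^{-3/2}\int\tr_{\C^4}\widehat A(p+k,p)\,d\nu_L(p),
\end{equation}
which vanishes for $|k|>2\Lambda$.

Let $F$ be bounded, compactly supported and continuous almost everywhere. By
dominated convergence, the step function equal to $w_L(k)F(k)$ on $\square_k$
converges to $wF$ in $L^1(\R^3)$. The choice $F=|\widehat n|^2$ gives (d). With
$F=\widehat n$, taking Fourier transforms, we find that $\phi\in C_0(\R^3)$ and that
$\phi_L(x)\prod_{j=1}^3\frac{\sin(\pi x_j/L)}{\pi x_j/L}\to\phi(x)$ uniformly. The
product tends to $1$ locally uniformly and is bounded away from zero on
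$[-3L/4,3L/4]^3$. This proves (e).
\end{proof}

We shall often use the following identity from \cite{BBHS}. For $Q\in\cQ_L$ and
$P=Q+\cP_L^-$,
\begin{equation}\label{Q2}
Q^{++}-Q^{--}-Q^2=P-P^2\geq0 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:free}}\label{sec:free}

For $s=(s_0,s_1,s_2,s_3)\in\R^4$ let $\Gamma(s)=s_0\beta+\sum_{j=1}^3s_j\alpha_j$.
Then $\Gamma(s)^2=|s|^2$ and $\tr\Gamma(s)\Gamma(s')=4\,s\cdot s'$. Also
$D^0(p)=\Gamma(d(p))$ with $d(p)=(m_0,p)$. Brackets denote the scalar product of
$L^2(B,\nu_L)$.

\step{1}{A solution with a positive mass term.}
As in \cite{HLSo}, we first optimize over a restricted set. If $|s(p)|\leq1$, then
\begin{equation}\label{Ts}
-(2\pi)^3\,\T_L\big(-\Gamma(s)/2\big)=2\langle d,s\rangle+\frac\alpha2\langle s,K_Ls\rangle .
\end{equation}
The set $\{|s|\leq1,\ s_0\geq0\}$ is convex and weakly compact in $L^2(B,\nu_L)$,
and $K_L$ is compact. Hence \eqref{Ts} has a maximizer $s_L$ in this set. Let
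\[
g_L=d+\frac\alpha2K_Ls_L,\qquad e_L=|g_L| .
\]
Since $w_L\geq0$, we have $e_L\geq g_{L,0}\geq m_0$. By the first order condition,
$s_L$ maximizes $s\mapsto\langle g_L,s\rangle$ on the same set. The function
$g_L/e_L$ belongs to the set, and so $s_L=g_L/e_L$, that is,
\begin{equation}\label{eqs}
e_Ls_L=d+\frac\alpha2K_Ls_L,\qquad |s_L|=1,\qquad s_{L,0}>0 .
\end{equation}
Therefore $f_L=-\Gamma(s_L)/2$ and $\cD^0_L=\Gamma(g_L)$ solve \eqref{scf}, and
$|\cD^0_L|=e_L$.

\step{2}{Proof of \eqref{key}.}
Let $\theta=s_{L,0}$, so that $0<\theta\leq1$. The component $0$ of \eqref{eqs} reads
\[
\frac\alpha2\,\frac{K_L\theta}{\theta}=e_L-\frac{m_0}{\theta}.
\]
For $u\in L^2(B,\nu_L)$ we have
$2|u(p)||u(k)|\leq|u(p)|^2\,\theta(k)/\theta(p)+|u(k)|^2\,\theta(p)/\theta(k)$. The
kernel $w_L(p-k)$ is non-negative and symmetric, and we conclude that
\begin{equation}\label{schur}
\frac\alpha2\langle u,K_Lu\rangle\leq\int_B\frac\alpha2\,\frac{K_L\theta}\theta\,|u|^2d\nu_L
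\leq\int_B(e_L-m_0)|u|^2d\nu_L .
\end{equation}
Applied to each spinor component, this is \eqref{key}.

\step{3}{Uniqueness.}
Let $-1/2\leq f\leq1/2$ and $Q(p)=f(p)-f_L(p)$. The identity \eqref{Q2} holds for
each $p$, and gives $\tr(\cD_L^0(p)Q(p))\geq e_L(p)|Q(p)|^2$. Applying \eqref{schur} to
the entries of $Q$, we obtain
\[
(2\pi)^3\big(\T_L(f)-\T_L(f_L)\big)=\int_B\tr(\cD^0_LQ)\,d\nu_L-\frac\alpha2\langle Q,K_LQ\rangle
\geq m_0\int_B|Q|^2d\nu_L .
\]
So $f_L$ is the unique minimizer.\qed

\begin{proof}[Proof of Remark 1]
Let $L=\infty$ and $m_0=0$. The functional $\T$ depends continuously on $m_0$,
uniformly in $f$. By Theorem \ref{thm:free} and weak compactness, its minimum at
$m_0=0$ is attained at some $-\Gamma(s)/2$. The right side of \eqref{Ts} is now
invariant under $s_0\to-s_0$, and under the simultaneous action of $O(3)$ on $p$
and on $(s_1,s_2,s_3)$. Uniqueness would force $s(p)=(0,t(|p|)p/|p|)$ with
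$|t|\leq1$. Then
\[
\langle s,Ks\rangle\leq\iint_{B^2}w(p-k)\frac{|p\cdot k|}{|p||k|}\,dp\,dk<\iint_{B^2}w(p-k)\,dp\,dk .
\]
For large $\alpha$, the constant $(1,0,0,0)$ would thus have a lower energy than
$s$, which is absurd.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stab}}

We first bound the direct term. For $L=\infty$ and $\alpha<4/\pi$ the next lemma
is \cite[Lemma 1]{HLS3}. We need it for all $\alpha$, uniformly in $L$.

\begin{lemma}\label{lem:density}
For $1\leq L\leq\infty$ and $Q\in\cX_L$ one has $D_L(\rho_Q)\leq C\|Q\|_*^2$.
\end{lemma}

\begin{proof}
The blocks $Q^{++}$ and $Q^{--}$ are covered by Lemma \ref{lem:basic}(c). By
symmetry it suffices to consider $A=Q^{+-}$.

Let $\check s_L$ be the inverse Fourier transform of $1_Bs_L$. On $B$, the function
$K_Ls_L$ coincides with the Fourier transform $G$ of $W_L\check s_L\in L^2(\bT_L)$.
By \eqref{WL}, $|e^{-ik\cdot x}-1|W_L(x)\leq C|k|$ on $\cC_L$. Plancherel's formula
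gives $\|G(\cdot+k)-G\|_{L^2(\nu_L)}\leq C|k|$ for $k$ in the support of $\nu_L$.
Since $s_L=g_L/|g_L|$ and $|g_L|\geq m_0$, it follows that
\[
\int_{B\cap(B-k)}|s_L(p+k)-s_L(p)|^2d\nu_L(p)\leq C|k|^2 .
\]
Now $\widehat A(p+k,p)=\cP^+_L(p+k)\widehat A(p+k,p)\cP_L^-(p)$, and
\[
|\cP^-_L(p)\cP^+_L(p+k)|\leq|\cP_L^+(p+k)-\cP^+_L(p)|=|s_L(p+k)-s_L(p)| .
\]
By \eqref{rhohat} and the Cauchy-Schwarz inequality,
$|\widehat{\rho_A}(k)|^2\leq C|k|^2\int|\widehat A(p+k,p)|^2d\nu_L(p)$. We multiply by
$w_L(k)$ and integrate, and find $D_L(\rho_A)\leq C\|A\|_{\gS_2}^2$.
\end{proof}

By Lemmas \ref{lem:basic} and \ref{lem:density}, \emph{$\F^\phi_L$ is Lipschitz on
the bounded sets of $\cX_L$, uniformly in $L\geq1$.} We also record the expansion
\begin{equation}\label{expand}
\F^\phi_L(Q+R)=\F_L^\phi(Q)+\F^0_L(R)+\alpha D_L(\rho_Q-n_L,\rho_R)-\alpha X_L(Q,R).
\end{equation}

Let now $Q\in\cQ_L$ and $S=Q^{++}-Q^{--}$. The operator $|\cD^0_L|$ commutes with
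translations, so \eqref{key} also holds with $W_L(\cdot-y)$. We apply it to the
columns of $Q(\cdot,y)$ and integrate over $y$. This gives
\[
\tr(|\cD^0_L|Q^2)-\frac\alpha2X_L(Q)\geq m_0\tr Q^2 .
\]
By \eqref{Q2}, $\tr(|\cD_L^0|(S-Q^2))\geq m_0\tr(S-Q^2)$. The first term of
\eqref{BDF} equals $\tr(|\cD^0_L|S)$, so adding the two inequalities proves
\eqref{stab}.

Let $L<\infty$. By \eqref{Xformula},
$X_L(Q,\gamma^0_L)=\tr\big(Q\,(K_Lf_L)(-i\nabla)\big)$. Together with \eqref{scf} and
$\rho_{\gamma^0_L}=0$, this yields
\begin{equation}\label{shift}
\E^\phi_L(\gamma^0_L+Q)=\E_L^0(\gamma^0_L)+\F^\phi_L(Q).
\end{equation}
Then \eqref{stab2} follows from \eqref{stab} and $S\geq Q^2$.\qed

\medskip

Two consequences will be used below. First, $\|Q\|_*\leq\tr S+(\tr S)^{1/2}$, so an
upper bound on $\F_L^\phi(Q)$ implies a bound on $\|Q\|_*$ which is uniform in
$L\geq1$. Second, since $\tr\gamma^0_L=0$, \eqref{shift} shows that
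$E_L(\phi)-E_L(0)$ is the minimum of $\F_L^\phi$ on $\cQ_L$, and that
$E^q_L(\phi)-E_L(0)$ is its minimum at charge $q$.

\subsection{Proof of Theorem \ref{thm:rate}}

All the quantities in the statement are bounded, so we may assume that $L$ is
large. Recall that $s,g,e$ refer to $L=\infty$.

\step{1}{The function $s$ almost solves the equation on the torus.}
Let $p,p'\in B$ and $t=|p-p'|$. Splitting the integral at $|p-k|=2t$, we find
\[
\int_B|w(p-k)-w(p'-k)|\,dk\leq Ct\log(2+1/t).
\]
Hence $g$, $e$ and $s$ have the modulus of continuity $Ct\log(2+1/t)$ on $B$. In
particular they extend continuously to $\overline B$. We claim that
\begin{equation}\label{consist}
\sup_{p\in B_L}\frac\alpha2\,|K_Ls(p)-Ks(p)|\leq\varepsilon_L:=C\,\frac{\log L}L .
\end{equation}
Set $s=0$ outside $B$. Then $K_Ls(p)-Ks(p)$ is the sum over $k\in h\Z^3$ of
\[
\int_{\square_k}\big(w_L(p-k)s(k)-w(p-k')s(k')\big)\,dk' .
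\]
The cell $k=p$ contributes $O(h)$. On the other cells $|p-k'|\geq h/2$, and we use
\eqref{cell}. If $\square_k\subset B$, the integrand is at most
$Ch|p-k'|^{-3}+Ch(\log L)|p-k'|^{-2}$. These cells contribute $O(h\log L)$. On the
cells which meet $\partial B$, the integrand is at most $C|p-k'|^{-2}$. They lie
within distance $2h$ of $\partial B$, and this shell meets a ball of radius $t$ in
a volume at most $Cht^2$. A dyadic decomposition in $|p-k'|$ again gives
$O(h\log L)$. This proves \eqref{consist}. On $B_L$ we therefore have
\begin{equation}\label{approx}
es=d+\frac\alpha2K_Ls+r,\qquad|r|\leq\varepsilon_L\leq m_0/2 .
\end{equation}

\step{2}{A maximum principle.}
On $B_L$ let $z=|s_L-s|$, $\bar e=(e_L+e)/2$ and $\theta=(s_{L,0}\,s_0)^{1/2}\in(0,1]$.
Since $s$ and $s_L$ are unit vectors,
\[
(e_Ls_L-es)\cdot(s_L-s)=(e_L+e)(1-s\cdot s_L)=\bar e\,z^2 .
\]
Subtracting \eqref{approx} from \eqref{eqs}, we deduce that
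\begin{equation}\label{sub}
\bar e\,z-\frac\alpha2K_Lz\leq\varepsilon_L .
\end{equation}
Next we use
$2\theta(k)/\theta(p)\leq s_{L,0}(k)/s_{L,0}(p)+s_0(k)/s_0(p)$ and the component $0$
of the two equations. They give
\[
\frac\alpha2\,\frac{K_L\theta}\theta\leq\bar e-\frac12\Big(\frac{m_0}{s_{L,0}}+\frac{m_0}{2s_0}\Big)
\leq\bar e-\frac{m_0}{2\theta},
\]
so that $\bar e\,\theta-\frac\alpha2K_L\theta\geq m_0/2$. Let $t$ be the maximum of
$z/\theta$ on the finite set $B_L$. At a point where it is attained, $z=t\theta$
and $K_Lz\leq tK_L\theta$. There, \eqref{sub} gives $\varepsilon_L\geq tm_0/2$. Hence
$z\leq2\varepsilon_L/m_0$ on $B_L$, and
$|g_L-g|\leq\frac\alpha2K_Lz+\varepsilon_L\leq C\varepsilon_L$. This proves the bounds
on $f_L$ and $\cD^0_L$.

\step{3}{The energy.}
By Theorem \ref{thm:stab}, $E_L(0)=L^3\T_L(f_L)$. By \eqref{Ts} and \eqref{eqs},
\[
\T_L(f_L)=-(2\pi)^{-3}\int_B(d\cdot s_L+e_L)\,d\nu_L\qquad(L\leq\infty).
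\]
By Step 2, replacing $s_L,e_L$ by $s,e$ costs $O(\varepsilon_L)$. What remains is a
Riemann sum, whose error is $O(h\log L)$ by the modulus of continuity of
Step 1.\qed

\subsection{Proof of Theorem \ref{thm:main}}

It is enough to let $L\to\infty$ along an arbitrary sequence.

\step{1}{Operators of finite rank.}
We call an orthonormal family $u_1,\dots,u_r$ in $\gH_L$ \emph{adapted}, with signs
$\epsilon_i\in\{+,-\}$, if $\cP_L^{\epsilon_i}u_i=u_i$. Let $Q\in\cQ_L$ have finite
rank. The space $V=\cP^+_L\mathrm{Ran}\,Q+\cP^-_L\mathrm{Ran}\,Q$ has an adapted
basis, and so
\begin{equation}\label{coeff}
Q=\sum_{i,j=1}^rc_{ij}\ket{u_i}{u_j},\qquad r\leq2\,\mathrm{rank}\,Q .
\end{equation}
An operator of this form belongs to $\cQ_L$ if and only if
$0\leq c+\mathrm{diag}(1_{\epsilon_i=-})\leq1$. The operator $Q+\cP_L^-$ is a projector
if and only if this matrix is one. The charge is $\tr c$, and
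$\|Q\|_{\gS_2}=|c|$. These properties depend only on $c$ and on the signs, not on
the family or on $L$. The energy is
\begin{equation}\label{Fcoeff}
\F^\phi_L(Q)=\sum_{i,j}c_{ij}\langle u_j,(\cD^0_L-\phi_L)u_i\rangle
+\frac\alpha2\sum_{i,j,k,l}c_{ij}c_{kl}\,(I_{jilk}-I_{jkli}),
\end{equation}
where $I_{ijkl}=\iint(u_i^*u_j)(x)\,(u_k^*u_l)(y)\,W_L(x-y)\,dx\,dy$.

The following lemma is Lieb's variational principle \cite{Lieb}; see also
\cite{HLS3}.

\begin{lemma}\label{lem:lieb}
Let $L\leq\infty$, and let $Q\in\cQ_L$ have finite rank and charge $N+\delta$, with
$N\in\Z$ and $0\leq\delta<1$. There is an element of $\cQ_L$ of finite rank, with
the same charge and no larger energy, of the form
\begin{equation}\label{pure}
P-\cP^-_L+\delta\ket uu,\qquad P=P^*=P^2,\quad Pu=0,\quad\|u\|=1 .
\end{equation}
The last term is absent when $\delta=0$. If $L<\infty$ and $\alpha>0$, every
minimizer at fixed charge has this form. Moreover, $t\mapsto\F_L^\phi(Q+t\ket uu)$
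is affine for all $u\in\gH_L$.
\end{lemma}

\begin{proof}
The last statement holds because $D_L(|u|^2)=X_L(\ket uu)$. Suppose that the
restriction of $Q+\cP_L^-$ to $V$ has two orthonormal eigenvectors $u,v$ with
eigenvalues in $(0,1)$. The energy of $Q+t(\ket uu-\ket vv)$ is a polynomial of
degree at most two in $t$, and the coefficient of $t^2$ is
\[
-\frac\alpha2\iint|u(x)\otimes v(y)-v(x)\otimes u(y)|^2\,W_L(x-y)\,dx\,dy\leq0 .
\]
We can thus move $t$ until one of the two eigenvalues reaches $0$ or $1$, without
raising the energy. After finitely many steps we arrive at \eqref{pure}. The
function $W_L$ is analytic and non-constant away from the origin, hence positive
almost everywhere. So the energy decreases strictly when $\alpha>0$.
\end{proof}

In the whole space we use two further facts, as in \cite{HLS3}. Let $\Pi$ run
through a sequence of finite rank projectors which commute with $\cP^-$ and
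increase to the identity. If $Q\in\cQ$, then $\Pi Q\Pi$ and $\Pi^\perp Q\Pi^\perp$
belong to $\cQ$, and $\|Q-\Pi Q\Pi\|_*\to0$. The second fact is that the charge can
be adjusted. If $Q\in\cQ$ has charge $q\pm a$ with $a\geq0$, fix $Y\in\cQ$ of finite
rank and charge $q\mp1$. Then
\begin{equation}\label{adjust}
\frac{Q+aY}{1+a}\in\cQ\quad\text{has charge $q$ and is at distance at most }
a\|Q-Y\|_*\text{ from }Q .
\end{equation}
Consequently $E_\BDF(\phi)$ and $E^q_\BDF(\phi)$ can be computed with operators of
finite rank only.

\step{2}{Opening the torus.}
Fix $r$. We consider $r$-tuples $\mathbf u=(u_1,\dots,u_r)$ of spinors which depend
on $L$, are bounded in $L^2\cap L^\infty$, and are defined either on $\bT_L$ or on
$\R^3$. To such a tuple we attach the numbers
\[
\langle u_i,u_j\rangle,\qquad\langle u_i,F(-i\nabla)u_j\rangle,\qquad
\langle u_i,\phi_Lu_j\rangle,\qquad I_{ijkl}.
\]
Here $F$ is any fixed continuous matrix-valued function of compact support. On
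$\R^3$ we use $\phi$ and $1/|x|$ in place of $\phi_L$ and $W_L$. We write
$\mathbf u\sim\mathbf v$ if each of these numbers differs by $o(1)$ for the two
tuples. By \eqref{WL},
\begin{equation}\label{pot}
\||\rho|*W_L\|_{L^\infty}\leq C(\|\rho\|_{L^1}+\|\rho\|_{L^\infty}).
\end{equation}
Hence $\mathbf u\sim\mathbf v$ whenever the two tuples are defined on the same space
and $\|u_i-v_i\|_{L^2}\to0$.

\begin{lemma}\label{lem:adapt}
Let $\mathbf u\sim\mathbf v$, with one tuple in $\gH_L$ and the other in $\gH$.
Assume that $\mathbf u$ is adapted, with fixed signs. For large $L$ there is an
adapted family $\tilde{\mathbf v}$ with the same signs such that
$\|\tilde v_i-v_i\|_{L^2}\to0$. For bounded coefficients $c$, the operators
\eqref{coeff} built on $\mathbf u$ and on $\tilde{\mathbf v}$ have energies which
differ by $o(1)$.
\end{lemma}

\begin{proof}
The functions $\cP^\pm(p)$ and $\cD^0(p)$ extend to continuous functions of compact
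support. By Theorem \ref{thm:rate} they approximate $\cP_L^\pm$ and $\cD^0_L$
uniformly on $B_L$. So $\langle v_i,v_j\rangle\to\delta_{ij}$, and the component of
$v_i$ in the spectral subspace of sign $-\epsilon_i$ tends to zero. We remove this
component and apply the Gram-Schmidt procedure within each sign. Then
$\tilde{\mathbf v}\sim\mathbf u$, and we conclude by \eqref{Fcoeff}.
\end{proof}

\begin{lemma}\label{lem:open}
Let $\Omega=a_L+\cC_L$ with $a_L\in[-L/4,L/4]^3$, and let $Z$ be the set of points
of $\Omega$ within distance $\sqrt L$ of $\partial\Omega$. If the $u_i\in\gH_L$ are
bounded and $\|u_i\|_{L^2(Z)}\to0$, then $\mathbf u\sim1_\Omega\mathbf u$, the latter
being defined on $\R^3$.
\end{lemma}

\begin{proof}
The scalar products are equal. The terms with $\phi_L$ are covered by Lemma
\ref{lem:basic}(e).

If $F(p)=Me^{ip\cdot y}$ with a constant matrix $M$, the two matrix elements differ
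by the integral of $u_i(x)^*Mu_j(x+y)$ over $\{x\in\Omega:\ x+y\notin\Omega\}$. This
set lies in $Z$ once $\sqrt L\geq|y|$. The difference is therefore bounded
uniformly in $y$, and tends to zero for each $y$. Dominated convergence gives
the result when $F$ is a Schwartz function. Uniform approximation gives it in
general.

In $I_{ijkl}$, the region $x\in Z$ contributes $o(1)$ for both tuples, by
\eqref{pot}. Let $x\in\Omega\setminus Z$ and $y\in\Omega$. If $x-y\in\cC_L$, then
$W_L(x-y)-|x-y|^{-1}=O(1/L)$. Otherwise $|x-y|\geq L/2$, and the representative of
$x-y$ in $\cC_L$ is $x-y'$ with $y'\notin\Omega$. Then $|x-y'|\geq\sqrt L$, and both
potentials are $O(L^{-1/2})$.
\end{proof}

\step{3}{Upper bound.}
We use trial states of finite rank, as in \cite{HLSo}. For each $v\in\gH$ there
are $u^L\in\gH_L$ with $\|1_{\cC_L}u^L-v\|_{L^2}\to0$. Indeed, when
$\widehat v\in C_c^\infty(B)$ we can take $u^L=\sum_{z\in\Z^3}v(\cdot+Lz)$, and the
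general case follows by density and a diagonal argument.

Let $Q\in\cQ$ have finite rank, and write it as in \eqref{coeff} with an adapted
family $\mathbf v$. Lemma \ref{lem:open} with $a_L=0$ gives
$\mathbf u^L\sim1_{\cC_L}\mathbf u^L\sim\mathbf v$. Lemma \ref{lem:adapt} then provides
$Q_L\in\cQ_L$ with the same coefficients, hence with the same charge, such that
$\F^\phi_L(Q_L)\to\F^\phi(Q)$. By Step 1,
\begin{equation}\label{upper}
\limsup\{E_L(\phi)-E_L(0)\}\leq E_\BDF(\phi),\qquad
\limsup\{E^q_L(\phi)-E_L(0)\}\leq E^q_\BDF(\phi).
\end{equation}

\step{4}{Reduction to a rank independent of $L$.}
This is the main step of the lower bound. It combines the algebra of pairs of
projectors \cite{ASS} with a choice of scales in the spirit of
concentration-compactness \cite{Lions}. The scales are those of the singular
values of $Q$.

\begin{lemma}\label{lem:rank}
Let $A,\eta>0$. There are $r$ and $L_0$ with the following property. If
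$L_0\leq L<\infty$ and $Q\in\cQ_L$ has the form \eqref{pure} with
$\F^\phi_L(Q)\leq A$, then there is $H\in\cQ_L$ of the form \eqref{pure}, with the
same charge and of rank at most $r$, such that
\[
\F^\phi_L(H)+m_0\|Q-H\|_{\gS_2}^2\leq\F^\phi_L(Q)+\eta .
\]
\end{lemma}

\begin{proof}
In this proof $C$ may depend on $A$, but not on $\eta$. It suffices to treat
$\eta<1/2$ and to obtain the error $C\eta$.

\emph{Spectral pieces.} Let $Q_0=P-\cP^-_L$. By Theorem \ref{thm:stab},
$\|Q_0\|_{\gS_2}\leq C$. The operator $Q_0^2$ commutes with $P$ and with $\cP_L^-$.
For an interval $I\subset(0,1]$ let $\pi_I=\chi_I(|Q_0|)$ and $Q_I=\pi_IQ_0$. Then
\[
\cP^-_L+Q_I=\pi_IP+(1-\pi_I)\cP^-_L
\]
is a projector. Hence $Q_I\in\cQ_L$ and, by \eqref{Q2},
$\|Q_I\|_*=\|Q_I\|_{\gS_2}^2+\|Q_I\|_{\gS_2}$. If $1\notin I$, this projector is at
distance less than $1$ from $\cP_L^-$. The two then have the same rank, and
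$\tr Q_I=0$.

\emph{Interaction with a piece of small norm.} Let $0<\tau<1$ and $T=Q_{(0,\tau]}$.
We claim that for all $\sigma\in L^1(\bT_L)$
\begin{equation}\label{small}
|D_L(\sigma,\rho_T)|\leq C\tau^{1/5}\|\sigma\|_{L^1}.
\end{equation}
Since $\tr T=0$, the mode $k=0$ does not contribute. For $k\neq0$ we write
\[
w_L(k)=\frac1{2\pi^2(|k|^2+\kappa^2)}+w_L(k)\frac{\kappa^2}{|k|^2+\kappa^2}.
\]
The first term corresponds to the periodization of $e^{-\kappa|x|}/|x|$, whose
integral is $4\pi\kappa^{-2}$. By Lemma \ref{lem:basic}(b),
$\|\rho_T\|_{L^\infty}\leq C\tau$, so this term contributes at most
$C\tau\kappa^{-2}\|\sigma\|_{L^1}$. By the Cauchy-Schwarz inequality, the second term
contributes at most
\[
C\|\sigma\|_{L^1}D_L(\rho_T)^{1/2}
\Big(\int_{k\neq0}\frac{\kappa^4\,d\nu_L(k)}{|k|^2(|k|^2+\kappa^2)^2}\Big)^{1/2}
\leq C\kappa^{1/2}\|\sigma\|_{L^1}.
\]
Here we used Lemma \ref{lem:density}, and \eqref{cell} to compare the sum with an
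integral. The choice $\kappa=\tau^{2/5}$ gives \eqref{small}.

\emph{Choice of the scales.} Pick a real function $n'$ with
$\widehat{n'}\in C_c^\infty(\R^3)$ and $D(n-n')<\eta^2$. Its periodization satisfies
$\|n'_L\|_{L^1(\bT_L)}\leq\|n'\|_{L^1}$. By Lemma \ref{lem:basic}(d),
$D_L(n_L-n_L')\leq\eta^2$ for $L\geq L_0$. Fix a decreasing sequence of positive
numbers with
\[
\tau_0=\eta,\qquad\tau_{j+1}^{1/5}\big(\tau_j^{-1}+\|n'\|_{L^1}\big)\leq\eta .
\]
It depends neither on $L$ nor on $Q$. The squared Hilbert-Schmidt norms of the
operators $Q_{(\tau_{j+1},\tau_j]}$ add up to at most $C$. So there is
$j\leq\eta^{-2}$ with $\|Q_{(\tau_{j+1},\tau_j]}\|_*\leq C\eta$. We set
\[
H_0=Q_{(\tau_j,1]},\qquad T=Q_{(0,\tau_{j+1}]} .
\]
Then $\mathrm{rank}\,H_0\leq C\tau_j^{-2}$, $\|H_0\|_{\gS_1}\leq C\tau_j^{-1}$ and
$\tr H_0=\tr Q_0$.

If $\delta=0$, let $H=H_0$. Otherwise, note that the projector $P'=\cP^-_L+H_0$
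satisfies $\|P'u\|=\|(P'-P)u\|\leq\eta$. The unit vector $u'$ proportional to
$(1-P')u$ obeys $\|u-u'\|\leq2\eta$, and we let $H=H_0+\delta\ket{u'}{u'}$. In both
cases $H$ has the form \eqref{pure} and the charge of $Q$. Its rank is bounded in
terms of $A$ and $\eta$ only, and
\[
\|H\|_{\gS_1}\leq C\tau_j^{-1},\qquad\|Q-H-T\|_*\leq C\eta .
\]

\emph{Conclusion.} By the uniform Lipschitz bound,
$\F_L^\phi(Q)\geq\F^\phi_L(H+T)-C\eta$. We expand with \eqref{expand}. The cross
terms satisfy
\begin{gather*}
|X_L(H,T)|\leq C\tau_{j+1}\tau_j^{-1}\leq C\eta,\qquad
|D_L(n_L-n'_L,\rho_T)|\leq C\eta,\\
|D_L(\rho_H-n'_L,\rho_T)|\leq C\tau_{j+1}^{1/5}\big(\tau_j^{-1}+\|n'\|_{L^1}\big)\leq C\eta,
\end{gather*}
by Lemma \ref{lem:basic}(a), Lemma \ref{lem:density} and \eqref{small}. Finally
$T\in\cQ_L$, so Theorem \ref{thm:stab} gives
$\F_L^0(T)\geq m_0\|T\|_{\gS_2}^2\geq m_0\|Q-H\|^2_{\gS_2}-C\eta$.
\end{proof}

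\step{5}{From the torus to the whole space.}

\begin{lemma}\label{lem:transfer}
Let $H_L\in\cQ_L$ have bounded rank, and write it as in \eqref{coeff}. For large
$L$ there is $\tilde Q_L\in\cQ$, with the same coefficients and signs, such that
$\F^\phi(\tilde Q_L)-\F^\phi_L(H_L)\to0$ and $\tilde Q_L(x,y)-H_L(x,y)\to0$ locally
uniformly.
\end{lemma}

\begin{proof}
After splitting the sequence into finitely many parts, we may assume that $r$ and
the signs are fixed. Let $\mathbf u$ be the adapted family. In Lemma
\ref{lem:open} take $a_L=(t,t,t)$ with $|t|\leq L/4$. Modulo $L\Z^3$, the set $Z$
lies in three slabs of width $2\sqrt L$. The average over $t$ of
$\sum_i\int_Z|u_i|^2$ is thus at most $12r/\sqrt L$. For a suitable $t$ we obtain
$\mathbf u\sim\mathbf y:=1_\Omega\mathbf u$.

The $y_i$ do not satisfy the cut-off. As in \cite{HLS3}, we restore it by a
dilation. Given $\lambda>1$, let $0\leq F\leq1$ be continuous, equal to $1$ on $B$
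and supported in $\lambda B$. Then
\[
\int_{\R^3\setminus\lambda B}|\widehat{y_i}|^2\leq\langle y_i,(1-F(-i\nabla))y_i\rangle
=\langle u_i,(1-F(-i\nabla))u_i\rangle+o(1)=o(1).
\]
So there is a sequence $\lambda_L\to1$ such that
$y_i'=1_{\lambda_LB}(-i\nabla)y_i$ satisfies $\|y_i'-y_i\|_{L^2}\to0$. The $y'_i$ are
bounded in $W^{1,\infty}$, and $\mathbf y'\sim\mathbf y$. Let
\[
v_i(x)=\lambda_L^{-3/2}y_i'(x/\lambda_L)\in\gH .
\]
This dilation replaces $F$ by $F(\cdot/\lambda_L)$, $\phi$ by $\phi(\lambda_L\cdot)$ and
$I_{ijkl}$ by $I_{ijkl}/\lambda_L$. Since $F$ and $\phi$ belong to $C_0(\R^3)$, we get
$\mathbf v\sim\mathbf y'\sim\mathbf u$. Lemma \ref{lem:adapt} gives an adapted family
$\tilde{\mathbf v}$, and $\tilde Q_L$ is the operator built on it.

The cube $\Omega$ contains $\cC_{L/2}$. Following the construction, we see that
$\tilde v_i-u_i\to0$ in $L^2_{\rm loc}$. By Lemma \ref{lem:basic}(b), this convergence
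is locally uniform. The same is then true for the kernels.
\end{proof}

\step{6}{Lower bound.}
Let $Q_L$ minimize $\F^\phi_L$ on $\cQ_L$, either without constraint or at charge
$q$. By Lemma \ref{lem:lieb} we can take it of the form \eqref{pure}. Its energy is
bounded above by \eqref{upper}. For each $\eta$ we apply Lemma \ref{lem:rank} and
then Lemma \ref{lem:transfer}, and we let $\eta$ tend to zero slowly with $L$. This
yields $H_L\in\cQ_L$ and $\tilde Q_L\in\cQ$, with the same coefficients and with the
charge of $Q_L$, such that
\begin{equation}\label{final}
\F^\phi(\tilde Q_L)+m_0\|Q_L-H_L\|_{\gS_2}^2\leq\F^\phi_L(Q_L)+o(1),
\end{equation}
and such that $\tilde Q_L(x,y)-H_L(x,y)\to0$ locally uniformly. The left side of
\eqref{final} is at least $E_\BDF(\phi)$ in the first case, and at least
$E^q_\BDF(\phi)$ in the second. Together with \eqref{upper}, this proves
\eqref{lim1} and \eqref{lim2}.\qed

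\subsection{Proof of Theorem \ref{thm:min}}

\step{1}{Two properties of $E^q_\BDF$.}
They are known for $\alpha<4/\pi$ \cite{HLS3}, and we check them for all $\alpha$.
Let $Q\in\cX$, and let $R_j$ be bounded in $\cX$ with $R_j\wto0$ in $\gS_2$. Then
$\rho_{R_j}\wto0$ in $L^2$, and $D(\rho_{R_j})$ is bounded. Hence $\rho_{R_j}$ also
tends weakly to zero for the scalar product $D$. By \eqref{expand} and Lemma
\ref{lem:basic}(a),
\begin{equation}\label{decouple}
\F^\phi(Q+R_j)=\F^\phi(Q)+\F^0(R_j)+o(1).
\end{equation}

Take $Q,Q'\in\cQ$ of finite rank, with adapted families $\mathbf v$ and $\mathbf v'$.
Translate $\mathbf v'$ to infinity and orthonormalize it against $\mathbf v$ within
each sign. This changes it by $o(1)$ in $L^2$. The operator $R_j$ built on the new
family, with the coefficients of $Q'$, satisfies $Q+R_j\in\cQ$, $R_j\wto0$ and
$\F^0(R_j)\to\F^0(Q')$. Then \eqref{decouple} and the density of finite rank
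operators give
\begin{equation}\label{subadd}
E_\BDF^{q+q'}(\phi)\leq E^q_\BDF(\phi)+E^{q'}_\BDF(0).
\end{equation}
By Lemma \ref{lem:lieb} and the same density, for $N\in\Z$ and $0\leq\delta\leq1$,
\begin{equation}\label{chord}
E_\BDF^{N+\delta}(\phi)\geq(1-\delta)E^N_\BDF(\phi)+\delta E^{N+1}_\BDF(\phi).
\end{equation}

\step{2}{The energy carried to infinity.}

\begin{lemma}\label{lem:loss}
Let $Q_j\in\cQ$ with $\F^\phi(Q_j)\to\ell<\infty$. Along a subsequence, the charges
converge to some $q$, and $Q_j\to\bar Q\in\cQ$ weakly in $\gS_2$ and locally. If
$\bar q$ is the charge of $\bar Q$, then
\begin{equation}\label{loss}
\ell\geq\F^\phi(\bar Q)+E_\BDF^{q-\bar q}(0).
\end{equation}
If $\ell=\F^\phi(\bar Q)$, then $q=\bar q$ and $Q_j\to\bar Q$ in $\gS_2$.
\end{lemma}

\begin{proof}
The sequence is bounded in $\cX$, so we can extract the limits $q$ and $\bar Q$. The
constraint passes to the limit, and $\bar Q^{\pm\pm}$ are trace class by Fatou's
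lemma. The kernels converge pointwise, hence locally uniformly by Lemma
\ref{lem:basic}(b).

Let $R_j=Q_j-\bar Q$ and $0<\eta<1$. Fix a finite rank projector $\Pi$ which commutes
with $\cP^-$ and satisfies $\|\bar Q-\Pi\bar Q\Pi\|_*\leq\eta$. The operator
\[
Y_j=R_j-\Pi^\perp R_j\Pi^\perp=\Pi R_j+\Pi^\perp R_j\Pi
\]
is the sum of a fixed number of terms $\ket b{z_j}$ or $\ket{z_j}b$, with $b\in\gH$
fixed and $z_j\wto0$ in $\gH$. The $z_j$ are bounded in $L^2$ and tend to zero
locally uniformly, and $|b|^2*|x|^{-1}$ vanishes at infinity. Therefore
\[
\langle b,\cD^0z_j\rangle\to0,\qquad\int|b||z_j|\to0,\qquad
\iint\frac{|b(x)|^2|z_j(y)|^2}{|x-y|}\,dx\,dy\to0 .
\]
So $\tr(\cD^0Y_j)$, $D(\rho_{Y_j})$ and $X(Y_j)$ tend to zero. The Cauchy-Schwarz
inequality for $D$ and $X$ gives $\F^0(R_j)=\F^0(\Pi^\perp R_j\Pi^\perp)+o(1)$. Since
$\|\Pi^\perp\bar Q\Pi^\perp\|_*\leq\eta$, we deduce from \eqref{decouple} that
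\begin{equation}\label{loss2}
\ell\geq\F^\phi(\bar Q)+\limsup_j\F^0(\Pi^\perp Q_j\Pi^\perp)-C\eta,
\end{equation}
with $C$ independent of $\Pi$. The operator $\Pi^\perp Q_j\Pi^\perp$ belongs to $\cQ$,
and its charge tends to $q-\tr(\Pi\bar Q\Pi)$, which is within $\eta$ of $q-\bar q$.
We adjust the charge with \eqref{adjust} and let $\eta\to0$. This proves
\eqref{loss}.

Assume that $\ell=\F^\phi(\bar Q)$. Then $q=\bar q$, because
$E^{q-\bar q}_\BDF(0)\geq m_0|q-\bar q|$. By \eqref{Q2}, \eqref{stab} and \eqref{loss2},
\[
\limsup_j\|Q_j\Pi^\perp\|_{\gS_2}^2\leq\limsup_j\tr\big(\Pi^\perp(Q_j^{++}-Q_j^{--})\big)\leq C\eta .
\]
Now $\|Q_j-\Pi Q_j\Pi\|_{\gS_2}\leq2\|Q_j\Pi^\perp\|_{\gS_2}$, and $\Pi Q_j\Pi$
converges to $\Pi\bar Q\Pi$ in $\gS_2$. Letting $\eta\to0$, we conclude that
$Q_j\to\bar Q$ in $\gS_2$.
\end{proof}

\step{3}{Convergence of the minimizers.}
Let $Q_L=\gamma_L-\gamma^0_L$. Since $\alpha>0$, it has the form \eqref{pure}, and Step
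6 of the previous proof applies to it. By \eqref{upper} and \eqref{final},
$(\tilde Q_L)$ is a minimizing sequence for the corresponding BDF problem, and
$\|Q_L-H_L\|_{\gS_2}\to0$. We apply Lemma \ref{lem:loss} to $(\tilde Q_L)$. By Lemma
\ref{lem:basic}(b), $Q_L$ converges locally to the same limit $\bar Q$. If
$\tilde Q_L\to\bar Q$ in $\gS_2$, then
\[
\|Q_L\|_{\gS_2}=\|H_L\|_{\gS_2}+o(1)=\|\tilde Q_L\|_{\gS_2}+o(1)\to\|\bar Q\|_{\gS_2}.
\]
Local convergence and convergence of the norms together imply that $Q_L$ converges
strongly.

In case (i), $\ell=E_\BDF(\phi)$. Then \eqref{loss} forces $\F^\phi(\bar Q)=\ell$. So
$\bar Q$ is a minimizer, the charges converge to $\bar q$, and the convergence is
strong.

In case (ii), \eqref{loss} and \eqref{subadd} give
\[
E^q_\BDF(\phi)\geq\F^\phi(\bar Q)+E^{q-\bar q}_\BDF(0)
\geq E^{\bar q}_\BDF(\phi)+E_\BDF^{q-\bar q}(0)\geq E^q_\BDF(\phi),
\]
and there is equality throughout. This proves (ii).

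Under \eqref{bind}, the identity \eqref{split} implies $\bar q=q$. Then
$\F^\phi(\bar Q)=\ell$, and the convergence is strong. Let $q\in\Z$, and assume
\eqref{bind} for the non-zero integers. For $k=K+\delta$ with $K\in\Z$ and
$0<\delta<1$, \eqref{chord} bounds the right side of \eqref{bind} from below by the
convex combination of its values at $K$ and $K+1$. Both values are at least
$E_\BDF^q(\phi)$, and one of them is larger. So \eqref{bind} holds for all $k\neq0$,
and (iii) is proved.

\step{4}{The self-consistent equation.}
Without the charge constraint, the energy of \eqref{pure} is affine in $\delta$.
Hence there is a minimizer $\gamma_L$ such that $\gamma_L+1/2$ is a projector. Then
$H_L+\cP^-_L$ and $\tilde Q_L+\cP^-$ are projectors, and so is the norm limit $\bar P$.

The operator $\bar\cD$ is bounded on $\gH$. Indeed, the direct potential has an
integrable Fourier transform, and the exchange operator represents the bounded
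form $X(\bar Q,\cdot)$ on $\gS_2$. Since $\cQ$ is convex, minimality gives
$\tr(\bar\cD Y)\geq0$ for every $Y$ of finite rank with $0\leq\bar P+Y\leq1$. Take unit
vectors $u\in\mathrm{Ran}\,\bar P$ and $v\in\ker\bar P$, and let
$u_t=u\cos t+v\sin t$. The three choices
\[
Y=-\ket uu,\qquad Y=\ket vv,\qquad Y=\ket{u_t}{u_t}-\ket uu
\]
give $\langle u,\bar\cD u\rangle\leq0$, $\langle v,\bar\cD v\rangle\geq0$ and
$\mathrm{Re}\langle v,\bar\cD u\rangle=0$. Thus $\bar\cD$ commutes with $\bar P$, is
non-positive on its range and is non-negative on its kernel. This is
\eqref{EL}.\qed

\begin{thebibliography}{99}
\small

\bibitem{ASS} J. Avron, R. Seiler, B. Simon. The index of a pair of projections.
\emph{J. Funct. Anal.} 120 (1994), 220--237.

\bibitem{BBHS} V. Bach, J.-M. Barbaroux, B. Helffer, H. Siedentop. On the
stability of the relativistic electron-positron field. \emph{Comm. Math. Phys.}
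201 (1999), 445--460.

\bibitem{CDL} \'E. Canc\`es, A. Deleurence, M. Lewin. A new approach to the
modelling of local defects in crystals: the reduced Hartree-Fock case.
\emph{Comm. Math. Phys.} 281 (2008), 129--177.

\bibitem{CE} \'E. Canc\`es, V. Ehrlacher. Local defects are always neutral in the
Thomas-Fermi-von Weizs\"acker theory of crystals. arXiv:1007.2603.

\bibitem{CI} P. Chaix, D. Iracane. From quantum electrodynamics to mean-field
theory I. \emph{J. Phys. B} 22 (1989), 3791--3814.

\bibitem{CIL} P. Chaix, D. Iracane, P.-L. Lions. From quantum electrodynamics to
mean-field theory II. \emph{J. Phys. B} 22 (1989), 3815--3828.

\bibitem{DGHL} A. Deuchert, A. Geisinger, C. Hainzl, M. Loss. Persistence of
translational symmetry in the BCS model with radial pair interaction.
arXiv:1612.03303.

\bibitem{FHSS} R. L. Frank, C. Hainzl, R. Seiringer, J. P. Solovej. Microscopic
derivation of Ginzburg-Landau theory. \emph{J. Amer. Math. Soc.} 25 (2012),
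667--713.

\bibitem{GL} D. Gontier, S. Lahbabi. Supercell calculations in the reduced
Hartree-Fock model for crystals with local defects. arXiv:1512.08636.

\bibitem{HLS1} C. Hainzl, M. Lewin, \'E. S\'er\'e. Existence of a stable polarized
vacuum in the Bogoliubov-Dirac-Fock approximation. \emph{Comm. Math. Phys.} 257
(2005), 515--562.

\bibitem{HLS2} C. Hainzl, M. Lewin, \'E. S\'er\'e. Self-consistent solution for the
polarized vacuum in a no-photon QED model. \emph{J. Phys. A} 38 (2005),
4483--4499.

\bibitem{HLS3} C. Hainzl, M. Lewin, \'E. S\'er\'e. Existence of atoms and molecules
in the mean-field approximation of no-photon quantum electrodynamics.
\emph{Arch. Ration. Mech. Anal.} 192 (2009), 453--499. arXiv:math-ph/0606001.

\bibitem{HLSo} C. Hainzl, M. Lewin, J. P. Solovej. The mean-field approximation
in quantum electrodynamics: the no-photon case. \emph{Comm. Pure Appl. Math.} 60
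(2007), 546--596. Statements are numbered as in the preprint
arXiv:math-ph/0503075, dated August 26, 2005.

\bibitem{HLSp} C. Hainzl, M. Lewin, C. Sparber. Ground state properties of
graphene in Hartree-Fock theory. \emph{J. Math. Phys.} 53 (2012), 095220.

\bibitem{HS} C. Hainzl, R. Seiringer. Critical temperature and energy gap for the
BCS equation. \emph{Phys. Rev. B} 77 (2008), 184517.

\bibitem{HRS} D. Hundertmark, N. R\"ohrl, H. Siedentop. The sharp bound on the
stability of the relativistic electron-positron field in Hartree-Fock
approximation. \emph{Comm. Math. Phys.} 211 (2000), 629--642.

\bibitem{Lieb} E. H. Lieb. Variational principle for many-fermion systems.
\emph{Phys. Rev. Lett.} 46 (1981), 457--459.

\bibitem{LSie} E. H. Lieb, H. Siedentop. Renormalization of the regularized
relativistic electron-positron field. \emph{Comm. Math. Phys.} 213 (2000),
673--683.

\bibitem{LS} E. H. Lieb, B. Simon. The Thomas-Fermi theory of atoms, molecules
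and solids. \emph{Adv. Math.} 23 (1977), 22--116.

\bibitem{Lions} P.-L. Lions. The concentration-compactness principle in the
calculus of variations. The locally compact case, part 1. \emph{Ann. Inst. H.
Poincar\'e Anal. Non Lin\'eaire} 1 (1984), 109--145.

\end{thebibliography}

\end{document}
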